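\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\eps}{\varepsilon}

\title{Public Signals in Network Congestion Games\\ with Independent Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mobility service that observes the delays in a road network can improve the traffic equilibrium by choosing what to announce. The complexity of this signaling problem has been studied for an explicit list of states of nature, where the affine case is $\NP$-complete. A network with many uncertain roads, however, has exponentially many states. We determine the complexity in the basic model in which the delays of the roads are independent. First, approximating the optimal cost is $\PSPACE$-complete for every constant factor strictly between $1$ and the price of anarchy, which is the factor guaranteed by revealing everything. This holds for affine costs, where the threshold is $4/3$, and for polynomial costs of every fixed degree. Second, the exact problem for affine costs is $\EXP$-complete, so it has no polynomial-time algorithm, unconditionally. Third, schemes that beat the factor $4/3$ cannot always be implemented by circuits of polynomial size, unless $\PSPACE$ equals the third level of the polynomial hierarchy. All lower bounds hold for a single commodity on an acyclic network in which each uncertain road has just two conditions.
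\end{abstract}

\section{Introduction}

Drivers who minimize their own travel times use a road network inefficiently. Tolls and construction can reduce the loss, but information is a much cheaper instrument. A mobility service learns about accidents and road works before the drivers do, and its announcements influence which equilibrium forms. Choosing these announcements is a problem of \emph{Bayesian persuasion}. A principal commits to a rule that maps the state of nature to a public signal. The agents update their belief and settle into a Wardrop equilibrium for the believed travel times. The principal wants to minimize the expected total travel time.

Two papers frame what is known about this problem in general networks. \citet{BCKS16} observed that revealing all information is optimal up to the price of anarchy. For affine costs this factor is $4/3$, and they proved that improving on it is $\NP$-hard. \citet{GHKK22} asked whether realistic instances are easier. For affine costs with random offsets, they showed that full revelation is optimal on single-commodity series-parallel networks. For other networks, they showed that an optimal scheme solves a linear program once one knows which edges are used after each signal. In particular, the problem lies in $\NP$. They left open the computation of good schemes for more general cost functions.

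The reduction and the linear program both take the states of nature as an explicit list. This is appropriate for a single global event such as the weather. It is not appropriate for local incidents, because $m$ roads that may or may not be disrupted give rise to $2^m$ states. The simplest description of such uncertainty specifies a distribution for each road and takes the roads to be \emph{independent}.

One might hope that this model is not much harder than the explicit one. The prior contains no correlation that could encode a computation, and the equilibrium is the solution of a convex program. Moreover, a single receiver with a short list of actions can be persuaded almost optimally by sampling a few states \citep{DX21}. In this paper we show that the hope fails for routing, and we determine exactly how hard the problem becomes.

\subsection{Our Contribution}

Let $\rho_p=\bigl(1-p(p+1)^{-(p+1)/p}\bigr)^{-1}$ be the price of anarchy for polynomial costs of degree $p$. Thus $\rho_1=4/3$, and $\rho_4\approx 2.15$ for the quartic functions used in traffic planning. Our main result is the following.
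\begin{quote}\em
For independent delays, every degree $p\ge1$, and every constant $1<\alpha<\rho_p$, approximating the cost of an optimal public signaling scheme within the factor $\alpha$ is $\PSPACE$-complete.
\end{quote}
We prove the lower bound first for affine costs (Theorem~\ref{thm:affine}) and then for all degrees (Theorem~\ref{thm:poly}). It holds for one commodity, acyclic networks, costs $a_ex^p+b_e^\theta$ with two-valued offsets, and polynomially bounded numbers. The upper bound (Theorem~\ref{thm:pspace}) allows any number of commodities and lets all coefficients be random. At the factor $\rho_p$, designing a scheme becomes trivial, since full revelation attains it.

The difficulty is not confined to computing a number. Unless $\PSPACE=\Sigma_3^{\mathsf P}$, there are affine instances for which no scheme with a ratio below $4/3$ has a small circuit, however much time is spent on designing it (Corollary~\ref{cor:circuits}).

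Finally, deciding whether the optimal cost is at most a given number is $\EXP$-complete for affine costs (Theorem~\ref{thm:exp}). By the time hierarchy theorem, this problem requires time $2^{n^{\Omega(1)}}$, without any complexity assumption.

The main obstacle is to obtain a constant gap from a product prior. Each random bit occurs on one edge only, and the agents react only to posterior means. We treat rare disruptions of harmful shortcuts as a scarce supply that the principal distributes among the signals. Patterns that occur by chance among the other random edges divide this supply into exponentially many parts, and the network forces each signal to name the parts it draws on. The principal succeeds if it can spread its demand evenly over all parts. We show that deciding this is $\PSPACE$-hard in a very robust sense.

\subsection{Related Work}

\paragraph{Algorithmic Bayesian Persuasion.}
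The model is due to \citet{KG11}. The closest result on product priors is by \citet{DX21}, who consider one receiver with independent action payoffs. They show that the exact value is $\#\mathsf P$-hard, while an approximately optimal and approximately obedient scheme can be implemented in polynomial time. For listed states, $\NP$-hardness of approximation is known for public persuasion of many receivers \citep{DX17} and for a receiver who chooses a path or a matroid basis \citep{FS22}.

\paragraph{Signaling and Network Design in Congestion Games.}
Besides the two papers above, information design for nonatomic routing has been studied on small networks \citep{DKM17}, with private recommendations \citep{ZS22}, and with unknown demand \citep{GHKK24}. We are not aware of earlier $\PSPACE$- or $\EXP$-hardness results in this area. The idea of simulating tolls by rare large delays is from \citet{BCKS16}, who reduce from a toll problem of \citet{CDR06}. Placing a hard disjoint-paths problem in the middle of the Braess network goes back to \citet{R06}.

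\paragraph{Tools from Complexity Theory.}
We use the arithmetization behind $\mathsf{IP}=\PSPACE$ \citep{Sha92,She92}, in the form of a sequence of polynomials as in \citet{TV07}. Our set systems are Reed--Solomon designs \citep{KS64,NW94}, and our gadget adapts the problem of paths with forbidden pairs \citep{GMO76}. Enforcing honest reports through a known average is in the spirit of \citet{FF93}. The polynomial-space algorithm follows the approach that \citet{Ito10} used for two-prover games. The $\EXP$-hardness rests on the no-signaling proofs of \citet{KRR14}, which were connected to the hardness of linear programming by \citet{KRRe16}.

\section{Model and Preliminaries}\label{sec:model}

We are given a directed graph $G=(V,E)$ and commodities $i$, each of which routes a volume $d_i>0$ from $s_i$ to $t_i$. Let $d=\sum_i d_i$. In state $\theta\in\Theta$, edge $e$ has a cost function $c_e^\theta$. This is a polynomial of degree at most $p$ with nonnegative rational coefficients, where $p$ is a fixed constant. An instance has \emph{independent delays} if every edge comes with a list of cost functions and their positive rational probabilities, and the prior $\mu^*$ is the product of these distributions. The input consists of the graph, the commodities, and these lists.

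A \emph{belief} $\mu$ is a distribution on $\Theta$. It induces the believed costs $c_e(x\mid\mu)=\sum_\theta\mu_\theta c_e^\theta(x)$. A flow is a \emph{Wardrop equilibrium} for $\mu$ if it uses only paths of minimum believed cost. Equilibria exist, and all of them have the same total cost $C(\mu)=\sum_e x_ec_e(x_e\mid\mu)$. For one commodity of volume $1$, the value $C(\mu)$ is the length of a shortest path at equilibrium.

A \emph{signaling scheme} is a finitely valued random variable $\sigma$ that is jointly distributed with $\theta\sim\mu^*$. It induces the posterior beliefs $\mu_\sigma$ and has cost $\E[C(\mu_\sigma)]$. We write $\OPT$ for the infimum of this cost, and $\FI=\E[C(\theta)]$ for the cost of full revelation. An $\alpha$-approximation is a number in $[\OPT,\alpha\,\OPT]$. The cost of a scheme equals the expected true cost of the flows it induces, so it is at least the expected cost of a statewise optimal flow. The bound $\rho_p$ on the price of anarchy \citep{RT02,R03} therefore gives
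\begin{equation}\label{eq:fi}
\OPT\le\FI\le\rho_p\,\OPT .
\end{equation}

Our lower bounds use instances of a restricted form.

\begin{definition}[Simple instance]
An instance with independent delays is \emph{simple of degree $p$} if $G$ is acyclic, there is one commodity of volume $1$, and $c_e^\theta(x)=a_ex^p+b_e^\theta$ with $a_e>0$. Each offset is either constant, or equals a \emph{delay} $M_e$ if the edge \emph{fails} and $0$ otherwise.
\end{definition}

We write $b_e(\mu)$ for the believed offset. An edge fails \emph{with odds $\beta$} if it fails with probability $\beta/(1+\beta)$. We abbreviate $[k]=\{1,\dots,k\}$.

\begin{example}\label{ex:braess}
Consider the Braess network with cost $2x$ on $(s,u)$ and $(w,t)$, and cost $2$ on $(u,t)$ and $(s,w)$. The shortcut $e=(u,w)$ fails with a small probability $\tau$ and has delay $1/\tau$. The equilibrium sends $\max\{1-b_e(\mu),0\}$ over the shortcut, and $C(\mu)=4-\min\{b_e(\mu),1\}$. Full revelation costs $4-\tau$, whereas silence costs $3$. Observe that the principal can use $e$ as a \emph{switch}. It closes $e$ by saying nothing about it. With probability $1-\tau$, it can open $e$ by announcing that $e$ has not failed.
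\end{example}

\section{Structural Properties}\label{sec:structure}

We first record that the equilibrium cost is stable under perturbations. The proof is in the appendix.

\begin{lemma}\label{lem:cont}
Let $(c_e)$ and $(c'_e)$ be continuous, nonnegative, nondecreasing cost functions. Suppose that on $[0,d]$ every $c_e$ is $L$-Lipschitz and $|c_e-c'_e|\le\eta$. Then the equilibrium costs differ by at most $d\,|E|\,\bigl(\eta+\sqrt{L\eta d}\bigr)$.
\end{lemma}

We may thus use $a_e=0$ in our constructions and add $\eta x^p$ to every edge at the end. This changes $C(\mu)$ uniformly little, and an inverse polynomial $\eta$ preserves a constant gap when the other numbers are polynomially bounded.

The rest of this section shows how a network can check conditions on a belief.

\begin{definition}[Test]
A \emph{test} has disjoint sets $P$ of \emph{passages} and $Q$ of \emph{barriers}. Each of these elements has a failure probability and a delay, and they fail independently. The test also has a list $\Lambda\subseteq[0,1]$ of rationals and a Boolean circuit. The circuit accepts a nonempty set of strings, called \emph{certificates}. For each certificate $\omega$, it computes a set $P(\omega)\subseteq P$ and thresholds $g_e(\omega)\in\Lambda$ for $e\in Q$. A belief $\mu$ \emph{satisfies} $\omega$ if
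\[
b_e(\mu)=0\ \text{ for all } e\in P(\omega)\qquad\text{and}\qquad b_e(\mu)\ge g_e(\omega)\ \text{ for all } e\in Q .
\]
\end{definition}

We turn a test into a \emph{gadget} as follows. Introduce a variable for each input and each gate of the circuit, and write a CNF formula whose satisfying assignments are the accepting computations. We include variables $z_e$ for the statements $e\in P(\omega)$, and variables $z_{e,g}$ for the statements $g_e(\omega)=g$.

The gadget has two \emph{chains}, each with an entry and an exit. A chain is a series of layers. A layer consists of parallel paths of two edges, whose middle vertices are called \emph{options}. A \emph{switch} is an edge that fails with probability $\tau$ and has delay $1/\tau$.
\begin{itemize}
\item The \emph{variable chain} has one layer for each variable, with the options true and false. The edge entering an option is a switch. Passage $e$ is the edge leaving the option ``$z_e$ is true''.
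\item The \emph{clause chain} has one layer for each clause, with one option for each of its literals. The edge leaving an option is a switch.
\item A \emph{conflict edge} leads from each option of the variable chain to every option of the clause chain whose literal it falsifies.
\item Barrier $e$ is an edge from a new vertex $u_e$ to the exit of the clause chain. For each $g\in\Lambda$, an edge with constant cost $1-g$ leads from the option ``$z_{e,g}$ is true'' to $u_e$.
\end{itemize}
All unspecified costs are $0$. Edges outside the chains are \emph{cross edges}. A \emph{bridge} is a conflict edge or a path of two edges through some $u_e$. Bridges lead from the variable chain to the clause chain, so the gadget is acyclic. A \emph{variable path} or \emph{clause path} runs from the entry to the exit of the respective chain.

A belief \emph{separates} the gadget if one variable path and one clause path have believed offset $0$, while every other path from an entry to an exit has believed offset at least $1$.

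\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item[(a)] Let $W$ be a variable path and $W'$ a clause path that are not joined by a conflict edge. Then there is a certificate $\omega$ with $P(\omega)\subseteq W$ such that every barrier $e$ lies on a bridge from $W$ to $W'$ with believed offset $1-g_e(\omega)+b_e(\mu)$.
\item[(b)] Suppose that a scheme for the test induces, with probability at least $1-\xi$, a belief that satisfies some certificate. Then a scheme for the gadget induces a separating belief with probability at least $1-\xi-\tau S$, where $S$ is the number of switches.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the path $W$ defines an assignment and $W'$ selects a true literal in every clause. So $W$ encodes an accepting computation, and the claim follows from the construction.

For (b), run the scheme for the test to obtain $\sigma$. If $\mu_\sigma$ satisfies a certificate, fix paths $W_\sigma,W'_\sigma$ without conflict that encode it. Send $\sigma$ if no switch on these two paths has failed. In all other cases send $\bot$. The switches are independent of $\sigma$ and of the state of the test. After the signal $\sigma$, the belief about the test is therefore still $\mu_\sigma$. The switches on the two paths have believed offset $0$, and all other switches have believed offset $1$. Any other path from an entry to an exit either visits an option outside $W_\sigma\cup W'_\sigma$ and uses its switch, or takes a bridge with offset $1-g_e(\omega)+b_e(\mu_\sigma)\ge1$.
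\end{proof}

The \emph{Braess network of a test} is obtained from Example~\ref{ex:braess} by replacing $u$ with the variable chain, $w$ with the clause chain, and the shortcut with the cross edges. We also add a direct edge $(s,t)$ with cost $4$.

\begin{lemma}\label{lem:braess}
In the Braess network of a test, $3\le C(\mu)\le4$ for every belief $\mu$. If $\mu$ separates the gadget, then $C(\mu)=3$. If $C(\mu)<4$, then there is a certificate $\omega$ with
\[
\sum_{e\in P(\omega)}b_e(\mu)\le2\qquad\text{and}\qquad b_e(\mu)\ge g_e(\omega)-(C(\mu)-3)\ \text{ for all }e\in Q .
\]
\end{lemma}

\begin{proof}
The direct edge gives $C(\mu)\le4$. If $\mu$ separates the gadget, route $1/2$ along each of the two distinguished paths. Both routes cost $3$ and no route is cheaper.

Now let $C=C(\mu)<4$. Let $f$ be the flow that passes through the whole variable chain, and $f'$ the flow that passes through the whole clause chain. The first edge with cost $2x$ carries $1-f'$ and the last one carries $1-f$. If $f=f'=0$, then $C\ge4$. If $f>0$, then $C\ge2(1-f')+2$, which forces $f'>0$. Symmetrically, $f'>0$ gives $C\ge2(1-f)+2$ and $f>0$. So both inequalities hold, and their sum gives $C\ge3$.

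Take a used variable path $W$ and a used clause path $W'$. The equilibrium distance from $s$ is at most $C-2$ on $W$ and at least $2$ on $W'$. Hence $W$ has offset at most $2$, and every bridge from $W$ to $W'$ has offset at least $4-C>0$. No such bridge is a conflict edge, and Lemma~\ref{lem:gadget}(a) completes the proof.
\end{proof}

\section{Hardness of Improving on Full Information Revelation}\label{sec:hard}

The core of the reduction is a test that is either almost always passed or almost never passed, even in a weak sense. Call a belief \emph{$\eps$-admissible} if there is a certificate $\omega$ with
\[
\sum_{e\in P(\omega)}b_e(\mu)\le1/\eps\qquad\text{and}\qquad b_e(\mu)\ge\eps\,g_e(\omega)\ \text{ for all }e\in Q .
\]

\begin{proposition}\label{prop:test}
Fix a rational $\eps\in(0,1/2)$. Given a quantified Boolean formula $\Psi$ and a number $\xi\le\eps$ that is a power of $1/2$, one can construct in time polynomial in $|\Psi|$ and $\log(1/\xi)$ a test with $\Lambda=\{0,1\}$ and the following properties.
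\begin{enumerate}
\item[(a)] If $\Psi$ is true, some scheme induces with probability at least $1-\xi$ a belief that satisfies a certificate.
\item[(b)] If $\Psi$ is false, every scheme induces an $\eps$-admissible belief with probability at most $\eps$.
\end{enumerate}
All numerators and denominators are bounded by a polynomial in $|\Psi|$ and $1/\xi$.
\end{proposition}

\subsection{Balancing Exponentially Many Resources}

We start from a problem in which a string $Y$ requests one resource $v_j(Y)$ of each type $j$. The question is whether $Y$ can be randomized so that all resources are requested equally often. The \emph{density} of a set $B\subseteq\{0,1\}^\ell$ is $|B|/2^\ell$.

\begin{lemma}\label{lem:balance}
Fix $\delta>0$. From $\Psi$ one can compute in polynomial time a circuit that maps each input string $Y$ to strings $v_1(Y),\dots,v_{J_0}(Y)\in\{0,1\}^\ell$, such that the following holds.
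\begin{enumerate}
\item[(a)] If $\Psi$ is true, there is a distribution $\mathcal D$ of $Y$ under which every $v_j(Y)$ is uniform.
\item[(b)] If $\Psi$ is false, there is a set $B$ of density at most $\delta$ such that, for every $Y$, we have $v_j(Y)\in B$ for at least $(1-\delta)J_0$ indices $j$.
\end{enumerate}
\end{lemma}

In the proof, the basic resources are claims about the values of the polynomials in the interactive proof for $\Psi$. If $\Psi$ is false, every $Y$ requests slightly too few correct claims. A product construction amplifies this deficit. The details are in the appendix.

Next we represent the resources by patterns among independent failures. Given sets $S_v\subseteq\Omega$, we call $v$ a \emph{label} of $X\subseteq\Omega$ if $S_v\subseteq X$.

\begin{lemma}\label{lem:labels}
Fix a power of two $\lambda\ge2$ and let $\kappa=\exp(-\lambda)$. For every $\ell\ge1$ there are integers $\ell'\ge\ell$ and $r$ with $2^{\ell'}=\lambda2^r$, a set $\Omega$ of size polynomial in $\ell$, and $r$-element sets $S_v\subseteq\Omega$ for $v\in\{0,1\}^{\ell'}$, each computable in polynomial time, such that a uniformly random $F\subseteq\Omega$ satisfies
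\begin{enumerate}
\item[(a)] $\Pr[v\text{ is the only label of }F\cup S_v]\ge\kappa/2$ for every $v$, and
\item[(b)] $\Pr[\text{all labels of }F\text{ lie in }B]\le5\kappa$ for every $B$ of density at most $1/\lambda$.
\end{enumerate}
\end{lemma}

The sets are graphs of low-degree polynomials. Two of them rarely overlap, so the bounds follow from the inequalities of Harris and Janson. This proof is also in the appendix.

\subsection{Construction of the Test}

There will be one barrier and one copy of $\Omega$ for each resource type $j$. A certificate names a set $X_j$ that contains the failed passages of this copy, and so it can profit from failures of barrier $j$ only in states whose labels are labels of $X_j$. A bound on the total size of the sets $X_j$ forces the principal to report them almost truthfully.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $\lambda\ge640/\eps^2$ be a power of two, and let $\eta=4^{-\lambda}/32\le\kappa/32$. Apply Lemma~\ref{lem:balance} with $\delta=1/\lambda$, and then Lemma~\ref{lem:labels}. Append $\ell'-\ell$ new bits to $Y$ and copy them to every $v_j(Y)$. Repeat the list of outputs until it has length $J$, a multiple of $J_0$ chosen below. These changes preserve Lemma~\ref{lem:balance}, and the length of $Y$ does not depend on $J$.

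\medskip\noindent\textbf{The test.}
The passages are $P=[J]\times\Omega$, and each fails with probability $1/2$. Let $F_j\subseteq\Omega$ be the set of failures in copy $j$. The barriers are $Q=[J]$, and each fails with odds $\beta=\xi/(2\lambda J)$. The delays of barriers and passages are
\[
M_Q=\frac{2}{\lambda\beta}=\frac{4J}{\xi}\qquad\text{and}\qquad M_P=\frac{2M_Q}{\eps^2}.
\]
A certificate consists of a string $Y$, sets $X_j$ with $S_{v_j(Y)}\subseteq X_j\subseteq\Omega$ and
\begin{equation}\label{eq:size}
\sum_{j}|X_j|\le J\Bigl(\frac{|\Omega|+r}{2}+\eta\Bigr),
\end{equation}
a set $I\subseteq[J]$, and for each $j\notin I$ a label $w_j\ne v_j(Y)$ of $X_j$. These conditions can be checked in polynomial time. We set $P(\omega)=\{(j,a):a\notin X_j\}$, and $g_j(\omega)=1$ exactly for $j\in I$.

\medskip\noindent\textbf{Typical states.}
Call $(F_j)_j$ \emph{typical} if the following holds for every $Y$.
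\begin{enumerate}
\item[(T1)] The sum $\sum_j|F_j\cup S_{v_j(Y)}|$ is within $\eta J$ of its mean $J(|\Omega|+r)/2$.
\item[(T2)] If $\Psi$ is false, there are at least $\kappa J/8$ indices $j$ such that $v_j(Y)$ lies in $B$ and is the only label of $F_j\cup S_{v_j(Y)}$.
\end{enumerate}
For fixed $Y$, both quantities are sums of independent terms. The mean in (T2) is at least $(1-\delta)\kappa J/2\ge\kappa J/4$. By Hoeffding's inequality and a union bound over $Y$, the state is atypical with probability at most $3\cdot2^{|Y|}\exp(-2\eta^2J/|\Omega|^2)$. We choose $J$ polynomial in $|\Psi|$ and $\log(1/\xi)$ such that this is at most $\xi/4$.

\medskip\noindent\textbf{First case: $\Psi$ is true.}
The principal chooses $Y$ as follows.
\begin{itemize}
\item If no barrier fails, it draws $Y$ from $\mathcal D$.
\item If $j$ is the only failed barrier and $F_j$ has exactly one label $v$, it draws $Y$ from $\mathcal D$ conditioned on $v_j(Y)=v$.
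\end{itemize}
It then sets $X_i=F_i\cup S_{v_i(Y)}$ for all $i$, and sends $\sigma=(Y,X_1,\dots,X_J)$ if \eqref{eq:size} holds. In all remaining cases it sends $\bot$. By (T1), this happens with probability at most $J\beta+\xi/4\le\xi$.

Fix a signal $\sigma\neq\bot$, and let $I$ be the set of indices $j$ for which $X_j$ has only one label. This extends $\sigma$ to a certificate $\omega$, and no passage in $P(\omega)$ has failed. Let $p_0$ be the probability that no barrier fails and $\sigma$ is sent, so that
\[
p_0=(1+\beta)^{-J}\,\mathcal D(Y)\,2^{-J(|\Omega|-r)}.
\]
The event that barrier $j$ fails and $\sigma$ is sent requires $j\in I$ and $F_j=X_j$. Compared with $p_0$, the failure contributes a factor $\beta$, fixing $F_j$ on $S_{v_j(Y)}$ contributes $2^{-r}$, and conditioning on the uniform string $v_j(Y)$ contributes $2^{\ell'}$. For $j\in I$ the event therefore has probability $\lambda\beta p_0$. Since $J\lambda\beta\le1$, we obtain
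\[
b_j(\mu_\sigma)=M_Q\,\frac{\lambda\beta}{1+|I|\lambda\beta}\ge1\qquad\text{for all }j\in I .
\]
Thus $\mu_\sigma$ satisfies $\omega$.

\medskip\noindent\textbf{Second case: $\Psi$ is false.}
Take any scheme, and fix a witnessing certificate for each signal with an $\eps$-admissible belief. We call such signals admissible. They satisfy
\begin{equation}\label{eq:contain}
\Pr[F_j\not\subseteq X_j\text{ for some }j\mid\sigma]\le\frac1{\eps M_P}=\frac{\eps}{2M_Q}.
\end{equation}
Call $j$ \emph{critical} for $\sigma$ if $v_j(Y)$ lies in $B$ and is the only label of $X_j$. Call $\sigma$ \emph{heavy} if it has at least $\kappa J/16$ critical indices.

Suppose that the state is typical and $F_j\subseteq X_j$ for all $j$. Then $X_j\supseteq F_j\cup S_{v_j(Y)}$. By \eqref{eq:size} and (T1), this inclusion is strict for at most $2\eta J\le\kappa J/16$ indices. By (T2), the signal is heavy. Hence the probability of an admissible signal that is not heavy is at most $\xi/4+\eps/(2M_Q)\le\eps/2$.

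It remains to bound the probability of a heavy signal. Let $A_j$ be the event that barrier $j$ fails and all labels of $F_j$ lie in $B$. By independence and Lemma~\ref{lem:labels}(b), we have $\Pr[A_j]\le5\kappa\beta$. If $j$ is critical for $\sigma$, then $j\in I$, so barrier $j$ fails with posterior probability at least $\eps/M_Q$. Moreover, $F_j\subseteq X_j$ implies that all labels of $F_j$ lie in $B$. Together with \eqref{eq:contain}, this gives $\Pr[A_j\mid\sigma]\ge\eps/(2M_Q)$. Summing over $j$ yields
\[
\Pr[\sigma\text{ is heavy}]\cdot\frac{\kappa J}{16}\cdot\frac{\eps}{2M_Q}\le\sum_j\Pr[A_j]\le5\kappa\beta J .
\]
So a heavy signal has probability at most $160\beta M_Q/\eps=320/(\lambda\eps)\le\eps/2$.
\end{proof}

\subsection{Affine Costs}

\begin{theorem}\label{thm:affine}
For every $\eps'>0$, it is $\PSPACE$-hard to distinguish $\OPT\le3+\eps'$ from $\OPT\ge4-\eps'$ for simple instances of degree $1$ with polynomially bounded numbers.
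\end{theorem}

\begin{proof}
Take the Braess network of the test from Proposition~\ref{prop:test}, with constants $\xi\le\eps$ and with $\tau=\xi/S$. If $\Psi$ is true, Lemmas~\ref{lem:gadget} and~\ref{lem:braess} give $\OPT\le3+2\eps$. By Lemma~\ref{lem:braess}, every belief with $C(\mu)<4-\eps$ is $\eps$-admissible. If $\Psi$ is false, such beliefs have probability at most $\eps$ and cost at least $3$, so $\OPT\ge4-2\eps$. We choose $\eps<\eps'/3$ and make all slopes positive by Lemma~\ref{lem:cont}.
\end{proof}

A circuit \emph{implements} a scheme if it computes the signal from the state and from fair random bits.

\begin{corollary}\label{cor:circuits}
Let $\alpha<4/3$. If every simple instance of degree $1$ has a scheme of cost at most $\alpha\,\OPT$ that is implemented by a circuit of polynomial size, then $\PSPACE=\Sigma_3^{\mathsf P}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:affine} with $\alpha(3+\eps')<4-\eps'$. To certify that $\Psi$ is true, it suffices to guess a circuit and to estimate its cost up to a small constant.

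For a signal $\sigma$, the probabilities $\Pr[\sigma]$ and $\Pr[\sigma\text{ and }e\text{ fails}]$ are known multiples of the numbers of solutions of circuits. With randomness and an $\NP$ oracle, they can be approximated within any inverse polynomial relative error \citep{Sto85}. As the delays are polynomially bounded, this gives the believed offsets up to any inverse polynomial additive error. Convex quadratic programming \citep{KTK80} and Lemma~\ref{lem:cont} then give an estimate of $C(\mu_\sigma)$. This cost is bounded by a constant, so averaging over sampled signals estimates the cost of the scheme. Hence $\PSPACE\subseteq\mathsf{MA}^{\NP}\subseteq\Sigma_3^{\mathsf P}$.
\end{proof}

\subsection{Polynomial Costs}

For higher degrees we replace the two routes of the Braess network by many lanes. If the principal passes the tests, it keeps the lanes apart and obtains an almost optimal flow. Otherwise the agents can change lanes almost freely, and the network behaves like a series of Pigou networks.

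\begin{theorem}\label{thm:poly}
For every $p\ge1$ and $1\le\alpha<\rho_p$, it is $\PSPACE$-hard to approximate $\OPT$ within the factor $\alpha$ for simple instances of degree $p$ with polynomially bounded numbers.
\end{theorem}

\begin{proof}
The minimum of $1-z+z^{p+1}$ on $[0,1]$ is $1/\rho_p$. Fix integers $1\le h<k$ such that $z=h/k$ satisfies $\alpha(1-z+z^{p+1})<1$. Let $\eps>0$ be a sufficiently small rational constant.

\medskip\noindent\textbf{The network.}
There are $k$ \emph{lanes} from $s$ to $t$, and a direct edge with cost $k$. Each lane has $k$ \emph{stage edges}. The $j$th stage edge of lane $i$ has cost $(hx)^p$ if $(i+j)\bmod k<h$, and cost $1$ otherwise. So every lane and every stage has $h$ edges of the first kind.

Between consecutive stages lies a \emph{junction}, which consists of $N$ consecutive \emph{rounds}. A round contains one independent copy of the gadget of Proposition~\ref{prop:test} for every ordered pair $(i,i')$ of distinct lanes. Its variable chain is inserted into lane $i$ and its clause chain into lane $i'$. Consecutive chains on a lane are joined by edges of cost $0$. All lanes meet their gadgets in a common order, so the network is acyclic.

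We multiply all offsets in the gadgets by $k$, and add $(Kx)^p$ to the cost of every cross edge. Separation and admissibility still refer to the unscaled offsets. If a round has $m$ cross edges, we set
\[
K=km/\eps\qquad\text{and}\qquad N=\lceil4kK/\eps^2\rceil .
\]
The number $N$ is polynomial in $|\Psi|$ and $\log(1/\xi)$. We can thus choose an inverse polynomial $\xi$ with $2\xi k^3N\le\eps$, and we set $\tau=\xi/S$.

\medskip\noindent\textbf{First case: $\Psi$ is true.}
Run the scheme of Lemma~\ref{lem:gadget}(b) independently for each of the at most $k^3N$ gadgets. With probability at least $1-\eps$, all gadgets are separated. In that case, route $1/k$ along the distinguished path of each lane. These paths cost $k-h+hz^p=k(1-z+z^{p+1})\le k$, and every other path costs at least $k$. As $C\le k$ always holds, we get
\[
\OPT\le k(1-z+z^{p+1})+k\eps .
\]

\medskip\noindent\textbf{Second case: $\Psi$ is false.}
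Take any scheme. It restricts to a scheme for each copy of the test, so each gadget is $\eps$-admissible with probability at most $\eps$. By Markov's inequality, with probability at least $1-2k^3\eps$, every junction has fewer than $N/2$ rounds with an admissible gadget. Fix such a belief $\mu$ and an equilibrium for it. We claim that
\begin{equation}\label{eq:lanes}
C(\mu)\ge k(1-k\eps)^p-2k^2\eps .
\end{equation}
We may assume $C(\mu)<k$, so that the direct edge is unused.

A cross edge with $(Kx_e)^p>\eps$ has $x_e>\eps/K$ and contributes more than $\eps^2/K$ to the total cost. There are thus at most $kK/\eps^2\le N/4$ such edges. In each junction we can therefore select a round that contains neither such an edge nor an admissible gadget. Every cross edge has $(Kx_e)^p\le k$, and hence $x_e\le k/K=\eps/m$. Call a used path \emph{regular} if it takes no cross edge in the selected rounds. Regular paths carry flow at least $1-k\eps$.

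Let $\pi$ denote the equilibrium distance from $s$, which is nondecreasing along used paths. For any two regular paths $W,W'$ and any junction, we show that
\begin{equation}\label{eq:junction}
\pi(\text{entry of }W'\text{ into the junction})\le\pi(\text{exit of }W\text{ from the junction})+2k\eps .
\end{equation}
If the paths use the same lane in the selected round, they share a vertex and \eqref{eq:junction} follows. Otherwise $W$ traverses the variable chain and $W'$ the clause chain of one gadget in this round. If a conflict edge joins them, it costs at most $\eps$. If not, Lemma~\ref{lem:gadget}(a) gives a certificate $\omega$ whose passages lie on $W$, so their unscaled offsets sum to at most $1$. As the gadget is not admissible, some barrier $e$ has $g_e(\omega)=1$ and unscaled offset below $\eps$. Its bridge costs at most $k\eps+2\eps\le2k\eps$. In both cases a bridge of cost at most $2k\eps$ leads from $W$ to $W'$, which proves \eqref{eq:junction}.

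In each stage $j$, some regular path $W_j$ uses a stage edge of cost at least $(1-k\eps)^p$. Indeed, either a regular path uses an edge of cost $1$, or one of the $h$ other edges carries regular flow at least $(1-k\eps)/h$. Add up the increase of $\pi$ along these $k$ edges, and apply \eqref{eq:junction} with $W'=W_j$ and $W=W_{j+1}$ between them. This gives \eqref{eq:lanes}.

Consequently $\OPT\ge(1-2k^3\eps)\bigl(k(1-k\eps)^p-2k^2\eps\bigr)$. As $\eps\to0$, the ratio of the bounds in the two cases tends to $1/(1-z+z^{p+1})>\alpha$. Lemma~\ref{lem:cont} makes all coefficients $a_e$ positive.
\end{proof}

\section{Computing the Optimal Cost}\label{sec:compute}

We now show that the lower bounds of Section~\ref{sec:hard} are tight, and that exact optimization is harder still, unless $\PSPACE=\EXP$.

\subsection{Approximation in Polynomial Space}

The idea is to maximize the gain over full revelation. This turns signaling into a packing problem, since unused probability mass can simply be revealed.

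\begin{theorem}\label{thm:pspace}
For every fixed degree $p$, a $(1+\eps)$-approximation of $\OPT$ for instances with independent delays can be computed in space polynomial in the input length $n$ and $1/\eps$.
\end{theorem}

\begin{proof}
The number of states, the reciprocals of their probabilities, all costs, and all Lipschitz constants on $[0,d]$ are at most $2^{\mathrm{poly}(n)}$. Moreover, $\FI$ is either $0$ or at least $2^{-\mathrm{poly}(n)}$. To see this, suppose that commodity $i$ has positive cost in some state. Every $s_i$--$t_i$ cut has an edge on which the commodity sends at least $d_i/|E|$. So it has a shortest path consisting of such edges, and one of them has a nonzero cost function.

Given rational believed coefficients, $C(\mu)$ can be computed to polynomially many bits in polynomial space. Indeed, an equilibrium is described by polynomially many polynomial constraints on edge flows and vertex potentials. We can use binary search, since the existential theory of the reals is in $\PSPACE$ \citep{Can88}. The same then holds for $\FI$, and we may assume $\FI>0$.

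The value $C(\mu)$ depends only on the $(p+1)|E|$ believed coefficients. The beliefs with given coefficients form a polytope whose vertices have at most $D=(p+1)|E|+1$ nonzero entries. By splitting signals, we may thus assume that every posterior has at most $D$ nonzero entries.

Let $\mathcal N$ be the set of vectors $\nu\in\mathbb R_{\ge0}^\Theta$ with at most $D$ nonzero entries, all multiples of $2^{-b}$, and with $|\nu|=\sum_\theta\nu_\theta\in[1/2,1]$. Define $\gamma(\nu)=\sum_\theta\nu_\theta C(\theta)-|\nu|\,C(\nu/|\nu|)$, and consider
\begin{equation}\label{eq:packing}
\max\Bigl\{\sum_{\nu\in\mathcal N}w_\nu\gamma(\nu)\;:\;\sum_{\nu\in\mathcal N}w_\nu\nu\le\mu^*,\ w\ge0\Bigr\}.
\end{equation}
A feasible $w$ defines a scheme. It assigns the mass $w_\nu\nu$ to the signal $\nu$ and reveals the remaining mass. Its cost is $\FI$ minus the objective value. Conversely, a scheme has cost $\FI-\E[\gamma(\mu_\sigma)]$, and rounding its posteriors down to multiples of $2^{-b}$ gives a feasible $w$. By Lemma~\ref{lem:cont}, rounding changes $\gamma$ by at most $\zeta$ for some $b$ polynomial in $n$ and $\log(1/\zeta)$. So the value of \eqref{eq:packing} is within $\zeta$ of $\FI-\OPT$.

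Compute each $\gamma(\nu)$ up to an error $\zeta$, and discard the columns whose computed value is not positive. Since $\sum_\nu w_\nu\le2$, this changes the value by at most $2\zeta$. The result is a packing program of exponential size whose entries are computable in polynomial space.

A packing program of size $Z$ can be solved up to a factor $1+\eps$ in parallel time polynomial in $\log Z$ and $1/\eps$, with work polynomial in $Z$ and $1/\eps$ \citep{LN93,You01}. It can hence be solved to this accuracy in space polynomial in $\log Z$ and $1/\eps$ \citep{Bor77}. Recomputing entries on demand, we obtain $\OPT$ up to an additive error $\eps\,\FI+O(\zeta)$. Choose $\zeta=\eps2^{-\mathrm{poly}(n)}\le\eps\,\FI$. By \eqref{eq:fi} the error is $O(\eps)\,\OPT$, and rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Exact Optimization}

For the exact problem, an exponentially small gap suffices. We obtain it from a matching problem. Given nonnegative weights on the hyperedges of a hypergraph, the \emph{load} of a vertex is the total weight of the hyperedges that contain it.

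\begin{lemma}\label{lem:matching}
The following promise problem is $\EXP$-hard. The input consists of integers $\ell$ and $k\ge2$ in unary, a rational $\zeta>0$ in binary, and circuits that recognize the vertices $U\subseteq\{0,1\}^\ell$ and the hyperedges of a hypergraph whose hyperedges have size $2$ or $k$. The task is to distinguish the following cases.
\begin{enumerate}
\item[(a)] There is a perfect matching.
\item[(b)] No nonnegative weights give every vertex a load in $[1-\zeta,1+\zeta]$.
\end{enumerate}
\end{lemma}

We derive the lemma from the theorem of \citet{KRR14} in the appendix.

\begin{theorem}\label{thm:exp}
Deciding whether $\OPT$ is at most a given rational number is $\EXP$-complete for simple instances of degree $1$.
\end{theorem}

\begin{proof}
Given a list of supports, the best scheme whose equilibria have these supports can be computed in time polynomial in the size of the network, the number of states, and the length of the list \citep[Theorem~3]{GHKK22}. Listing all states and all supports shows membership in $\EXP$. For hardness, we reduce from Lemma~\ref{lem:matching}.

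\medskip\noindent\textbf{The test.}
Let $\F$ be a field of size $q$ with $k\ell<q\le2k\ell$, and let $m=q^2+1$. The \emph{codeword} $c(u)\in\{0,1\}^{m-1}$ of $u\in U$ is the indicator vector of the graph of the polynomial with coefficient vector $u$. Two such graphs share fewer than $\ell$ points. So for every vertex $u$ and hyperedge $H$, there is a \emph{private coordinate} in which $c(u)$ is $1$ and $c(u')$ is $0$ for all $u'\in H\setminus\{u\}$.

The certificates describe vectors $g\in[0,1]^m$ of three types:
\begin{enumerate}
\item[I.] $g=(z,\frac12)$, where $z\in\{0,1\}^{m-1}$ is not a codeword;
\item[II.] $g=(z,1)$, where $z$ is a codeword;
\item[III.] $g=\bigl(\frac1{|H|}\sum_{u\in H}c(u),\,0\bigr)$, where $H$ is a hyperedge.
\end{enumerate}
Codewords are recognized by interpolation, and all entries are multiples of $1/(2k)$.

Let $\beta=\min\{\zeta,1\}/(17m^22^{2m+3})$ and $M=1+2m\beta$. There are no passages. For each coordinate $e\in[m]$ there are two barriers. Barrier $e$ fails with probability $1/2$, and has delay $M$ and threshold $g_e$. Its \emph{partner} $\bar e$ fails with odds $\beta$, and has delay $M/(2\beta)$ and threshold $1-g_e$. Let $(z,a)\in\{0,1\}^{m-1}\times\{0,1\}$ indicate the failures of the barriers $e\in[m]$. We use the Braess network of this test with $\tau=\beta/S$.

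\medskip\noindent\textbf{First case: there is a perfect matching.}
Partition $\{0,1\}^m$ into the pairs $\{(z,0),(z,1)\}$ for non-codewords $z$, the singletons $\{(z,1)\}$ for codewords $z$, and the sets $\{(c(u),0):u\in H\}$ for $H$ in the matching. The mean $g$ of each part is described by a certificate. Let $\nu(g)$ be the probability of this part. Then $\sum_g\nu(g)g_e=1/2$ for all $e$.

If no partner fails, send the mean of the part containing $(z,a)$. If $\bar e$ is the only failed partner, send $g$ with probability $2(1-g_e)\nu(g)$. Otherwise send $\bot$.

Let $p_0=(1+\beta)^{-m}\nu(g)$. The signal $g$ has probability at most $Mp_0$. It occurs together with a failure of $e$ with probability at least $g_ep_0$, and together with a failure of $\bar e$ with probability $2\beta(1-g_e)p_0$. So its posterior meets all thresholds. The signal $\bot$ has probability at most $m\beta$. Lemmas~\ref{lem:gadget} and~\ref{lem:braess} give $\OPT\le3+2m\beta$.

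\medskip\noindent\textbf{Second case: there are no nearly perfect weights.}
Suppose that some scheme has cost at most $3+4m\beta$. For each signal, choose a certificate $g=g(\sigma)$ such that every barrier misses its threshold by at most $C(\mu_\sigma)-3$. This is possible by Lemma~\ref{lem:braess}, and it is trivial if $C(\mu_\sigma)=4$.

Let $\hat g_e$ be the posterior probability that $e$ fails. Barrier $e$ gives $g_e\le M\hat g_e+C(\mu_\sigma)-3$, so $\E[\max\{g_e-\hat g_e,0\}]\le6m\beta$. Its partner gives $\E[1-g_e]\le M/2+4m\beta$. As $\E[\hat g_e]=1/2$, this means $\E[\hat g_e-g_e]\le5m\beta$. Together,
\[
\E\,\|\hat g-g\|_1\le\Delta:=17m^2\beta .
\]

Say that there is a \emph{mismatch} if $(z,a)$ differs from $g$ in a coordinate where $g$ is integral. This has probability at most $\Delta$. Let $\chi=|U|/2^{m-1}$ be the probability that $z$ is a codeword. If $a=1$ and there is no mismatch, then $g$ has type II when $z$ is a codeword, and type I otherwise. Hence
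\[
\Pr[\mathrm{II}]\ge\chi/2-\Delta\qquad\text{and}\qquad\Pr[\mathrm I\text{ and }a=1]\ge(1-\chi)/2-\Delta .
\]
The last coordinate of a vector of type I is $1/2$, so $\Pr[\mathrm I\text{ and }a=1]\le\Pr[\mathrm I]/2+\Delta$. It follows that $\Pr[\mathrm I]\ge1-\chi-4\Delta$, and thus
\begin{equation}\label{eq:three}
\Pr[\mathrm{III}]\le|U|2^{-m}+5\Delta .
\end{equation}

Let $w_H$ be the probability that the certificate is the one for the hyperedge $H$, and give $H$ the weight $2^mw_H/|H|$. Fix $u\in U$. The event $(z,a)=(c(u),0)$ has probability $2^{-m}$, and without a mismatch it leads to type III. Given a signal with hyperedge $H$, the probability of this event is at most $\hat g_e$, where $e$ is a private coordinate for $u$ and $H$. Here $g_e=1/|H|$ if $u\in H$, and $g_e=0$ otherwise. Therefore
\[
2^{-m}\le\sum_{H\ni u}\frac{w_H}{|H|}+2\Delta ,
\]
so every load is at least $1-2^{m+1}\Delta$. By \eqref{eq:three}, the loads sum to at most $|U|+5\cdot2^m\Delta$. Thus every load is within $2^{2m+3}\Delta\le\zeta$ of $1$, a contradiction.

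We conclude that $\OPT\ge3+4m\beta$ in the second case. By Lemma~\ref{lem:cont}, we can add positive slopes of polynomial encoding length that change $\OPT$ by less than $m\beta$. Comparing $\OPT$ with $3+3m\beta$ then distinguishes the two cases.
\end{proof}

\section{Discussion}

With independent delays, the guarantee of full information revelation marks a sharp threshold. It is attained without any computation, whereas approximating the optimal cost within any better constant factor is $\PSPACE$-complete. For affine costs, the support selection approach of \citet{GHKK22} runs in exponential time in this model, and Theorem~\ref{thm:exp} shows that no exact method can avoid this in the worst case.

These are worst-case results, and our networks are far from road maps. They suggest that positive results for independent delays must rely on the network structure, as the optimality of full revelation on series-parallel networks does. It would be interesting to know what happens on planar networks or networks of bounded treewidth. Our results also do not address a short explicit list of states.

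Finally, our lower bounds use that the signal is public. With private recommendations, the principal could open a switch for one agent and keep it closed for another, so our gadget would no longer enforce a certificate. We leave the complexity of private signaling with independent delays open.

\appendix

\section{Deferred Proofs from Section~\ref{sec:structure}}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $x$ and $x'$ be equilibria for $c$ and $c'$. They satisfy the variational inequalities
\[
\sum_ec_e(x_e)(x_e-x'_e)\le0\le\sum_ec'_e(x'_e)(x_e-x'_e).
\]
With $\Delta_e=|c_e(x_e)-c_e(x'_e)|$, we obtain
\[
\sum_e\Delta_e^2\le L\sum_e\bigl(c_e(x_e)-c_e(x'_e)\bigr)(x_e-x'_e)\le L\sum_e\bigl(c'_e(x'_e)-c_e(x'_e)\bigr)(x_e-x'_e)\le L|E|\eta d .
\]
By the Cauchy--Schwarz inequality, $\sum_e|c_e(x_e)-c'_e(x'_e)|\le|E|(\eta+\sqrt{L\eta d})$. This bounds the change of every shortest path length. The equilibrium cost is the sum of these lengths weighted by the demands.
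\end{proof}

\section{Deferred Proofs from Section~\ref{sec:hard}}

\subsection{Proof of Lemma~\ref{lem:balance}}

\paragraph{Arithmetization.}
We may assume that $\Psi$ is in prenex form, with $n$ variables and a 3-CNF matrix of $c$ clauses. Let $f_T$ be the usual polynomial that agrees with the matrix on $\{0,1\}^n$. Following \citet{She92}, obtain $f_{i-1}$ from $f_i$ by applying one of the operators
\[
f|_{x=0}\cdot f|_{x=1},\qquad 1-(1-f|_{x=0})(1-f|_{x=1}),\qquad(1-x)f|_{x=0}+x\,f|_{x=1}
\]
to one variable $x=x_{d(i)}$. We process the quantifiers from the inside out, using the first operator for $\forall$ and the second for $\exists$. Before each quantifier, we apply the third operator to every variable. Further applications of the third operator make $T+1$ a power of two, with $T=O(n^2)$.

All $f_i$ are polynomials in $n$ variables with individual degrees at most $D=3c$. The polynomial $f_0$ is the constant $1$ if $\Psi$ is true, and the constant $0$ otherwise. We work over a field $\F$ whose size $q$ is the least power of two with $q\ge D(T+1)$.

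Let $A\subseteq\F^n$ be a line in the coordinate direction $d(i)$. For $z\in A$, we have $f_{i-1}(z)=O_i(z,f_i|_A)$. Here $O_i(z,g)$ evaluates the $i$th operator from $g(0)$, $g(1)$, and $z_{d(i)}$.

\paragraph{Claims and blocks.}
Let $U=\{0,\dots,T\}\times\F^n\times\F$. We call $(i,z,a)\in U$ a \emph{claim}, and we call it \emph{correct} if $a=f_i(z)$. For $i\in[T]$, a \emph{block of level $i$} is given by a line $A$ in direction $d(i)$ and a univariate polynomial $g$ of degree at most $D$. It consists of the claims
\[
\bigl(i,z,g(z_{d(i)})\bigr)\ \text{ for }z\in A,\qquad\text{and}\qquad(i-1,z,a)\ \text{ for }z\in A,\ a\ne O_i(z,g).
\]
It is \emph{honest} if $g=f_i|_A$. A \emph{block of level $0$} is given by a line $A$ in direction $1$. It consists of the claims
\[
(0,z,1)\ \text{ for }z\in A,\qquad\text{and}\qquad(T,z,a)\ \text{ for }z\in A,\ a\ne f_T(z),
\]
and it always counts as honest. Every block has $q^2$ claims.

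A string $y$ specifies one block of each level and a cyclic shift. Let $u_1(y),\dots,u_k(y)$ be the shifted list of the $k=(T+1)q^2$ claims in these blocks. This list is computable in polynomial time.

Suppose that $\Psi$ is true. Then the honest blocks partition $U$. Indeed, a correct claim about $f_i$ lies in exactly one honest block, which has level $i$. An incorrect one lies in exactly one honest block, which has level $i+1$ modulo $T+1$. Each level has $q^{n-1}$ honest blocks. Choose one of them uniformly for each level, and choose a uniform shift. Then each $u_m(y)$ equals a given claim with probability $1/(kq^{n-1})=1/|U|$.

Suppose that $\Psi$ is false. Give a correct claim about $f_i$ the weight $i+1$, and an incorrect claim the weight $0$. A block of level $0$ has weight $0$. An honest block of level $i\ge1$ has weight $q(i+1)$. In a dishonest block, $g$ agrees with $f_i|_A$ in at most $D$ points, so its weight is at most $D(i+1)+qi\le q(i+1)$. The list of any $y$ therefore has weight at most $q\sum_{i=1}^T(i+1)$. In comparison, $k$ uniformly random claims have expected weight $q\sum_{i=0}^T(i+1)$, which is larger by $q$.

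Let $\varphi:U\to[0,1]$ be the weight divided by $T+1$, and let $\bar\varphi$ be its mean on $U$. We have shown that
\begin{equation}\label{eq:deficit}
\frac1k\sum_{m=1}^k\varphi(u_m(y))\le\bar\varphi-\gamma\quad\text{for all }y,\qquad\text{where }\gamma=\frac1{q(T+1)^2}.
\end{equation}

\paragraph{Amplification.}
Let $\mathbb K$ be a field whose size $N$ is the least power of two with $N\ge\max\{k,1/(\delta\gamma^2)\}$. As $k$ is a power of two, there is a map $h:\mathbb K\to[k]$ with fibers of equal size. Let $Y=(y_l)_{l\in\mathbb K}$. For each of the $J_0=N^2$ pairs $j=(j_1,j_2)\in\mathbb K^2$, set
\[
v_j(Y)=\bigl(u_{h(j_1l+j_2)}(y_l)\bigr)_{l\in\mathbb K}\in U^{\mathbb K}.
\]
Since $|U|$ is a power of two, we can identify $U^{\mathbb K}$ with $\{0,1\}^\ell$.

If $\Psi$ is true, draw the strings $y_l$ independently as above. Then every $v_j(Y)$ is uniform.

If $\Psi$ is false, let $B$ be the set of tuples on which the average of $\varphi$ is at most $\bar\varphi-\gamma/2$. By Chebyshev's inequality, $B$ has density at most $1/(N\gamma^2)\le\delta$. Now fix $Y$ and choose $j$ uniformly. The indices $h(j_1l+j_2)$ for $l\in\mathbb K$ are uniform and pairwise independent. By \eqref{eq:deficit}, the average of $\varphi$ on $v_j(Y)$ has mean at most $\bar\varphi-\gamma$, and its variance is at most $1/(4N)$. Chebyshev's inequality gives $\Pr_j[v_j(Y)\notin B]\le\delta$. \qed

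\subsection{Proof of Lemma~\ref{lem:labels}}

Let $a$ be the least positive integer with $2^a\ge8\lambda^2a\ell$, and let $\F$ be the field with $2^a$ elements. Its size is polynomial in $\ell$. Set $\ell'=a\ell$ and $r=\ell'-\log_2\lambda$. Identify each $v\in\{0,1\}^{\ell'}$ with a polynomial of degree less than $\ell$ over $\F$. Fix a set $R\subseteq\F$ of size $r$, and define
\[
\Omega=R\times\F\qquad\text{and}\qquad S_v=\{(x,v(x)):x\in R\}.
\]

Fix $v$ and a nonempty set $I\subseteq S_v$. At most $2^{\ell'-a|I|}$ strings $w\ne v$ satisfy $I\subseteq S_w$. This follows by interpolation if $|I|\le\ell$, and there is no such $w$ otherwise. Summing over $I$ gives
\begin{equation}\label{eq:overlap}
\sum_{w\ne v}\bigl(2^{|S_v\cap S_w|}-1\bigr)\le2^{\ell'}\bigl((1+2^{-a})^r-1\bigr)\le2^{\ell'}\cdot\frac{2r}{2^a}\le\frac{2^{\ell'}}{2\lambda^2}.
\end{equation}

For (a), a string $w\ne v$ is a label of $F\cup S_v$ with probability $x_w=2^{|S_v\cap S_w|-r}$. We have $x_w\le2^{\ell-r}=\lambda2^{-(a-1)\ell}\le1/(4\lambda)$, and \eqref{eq:overlap} gives $\sum_{w\neq v}x_w\le\lambda+1/(2\lambda)$. The events that $w$ is not a label are decreasing in $F$, so they are positively correlated by Harris' inequality \citep[Chapter~6]{AS16}. Using $1-x\ge\exp(-x-x^2)$ for $0\le x\le1/2$, the probability in (a) is at least
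\[
\prod_{w\ne v}(1-x_w)\ge\exp\Bigl(-\Bigl(\lambda+\frac1{2\lambda}\Bigr)\Bigl(1+\frac1{4\lambda}\Bigr)\Bigr)\ge\frac\kappa2 .
\]

For (b), we use Janson's inequality \citep[Chapter~8]{AS16}. It bounds the probability that $F$ contains no $S_w$ with $w\notin B$ by $\exp(-m+\Delta/2)$. Here $m\ge\lambda-1$ is the expected number of such sets in $F$, and $\Delta$ is the sum of $2^{-|S_v\cup S_w|}$ over the ordered pairs of distinct intersecting sets. Since $2^i\le2(2^i-1)$ for $i\ge1$, inequality \eqref{eq:overlap} gives
\[
\Delta\le2^{-2r}\cdot2^{\ell'}\cdot\frac{2^{\ell'}}{\lambda^2}=1 .
\]
So the probability is at most $\exp(3/2-\lambda)\le5\kappa$. \qed

\section{Deferred Proofs from Section~\ref{sec:compute}}

Consider a one-round proof system with several provers. A \emph{strategy} assigns a distribution on answer tuples to every tuple of questions. It is \emph{$\delta$-no-signaling} if the following holds: whenever two question tuples agree on a set of provers, the joint distributions of the answers of these provers have total variation distance at most $\delta$. We use the main theorem of \citet{KRR14} on statistically no-signaling provers in the following special case.

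\begin{quote}\em
For every language in $\mathsf{DTIME}(2^n)$, there are a polynomial $r\ge1$ and a one-round proof system with polynomially many provers and a polynomial-time verifier with the following properties. For inputs in the language, deterministic non-communicating provers make the verifier accept with probability $1$. For all other inputs, every $2^{-r(n)}$-no-signaling strategy is accepted with probability at most $1/2$.
\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Apply this theorem to an $\EXP$-complete language in $\mathsf{DTIME}(2^n)$, and fix an input. Let $z=(\varrho,q)\in\{0,1\}^L$ consist of a string $\varrho$ of verifier coins and an arbitrary tuple $q$ of questions. Let $a\in\{0,1\}^{L'}$ denote a tuple of answers. The pair $(z,a)$ is \emph{allowed} unless $q$ is the tuple asked on coins $\varrho$ and the verifier rejects $a$ on these coins.

For $l\in[L]$, let $z^l$ be $z$ with bit $l$ flipped. If bit $l$ belongs to the question of a prover, let $a^{(l)}$ be $a$ without the answer of this prover. If bit $l$ belongs to $\varrho$, let $a^{(l)}=a$.

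The vertices of the hypergraph are all strings $z$ and all triples $(z,l,a^{(l)})$. Every allowed pair $(z,a)$ gives the hyperedge
\[
\{z\}\cup\{(z,l,a^{(l)}):l\in[L]\}
\]
of size $k=L+1$. In addition, all pairs $\{(z,l,a'),(z^l,l,a')\}$ are hyperedges. We set $\zeta=2^{-r(n)-L'-3}/L$.

Suppose that the input is in the language, and let $a(z)$ be the answers of the honest provers to $q$. The hyperedges for the pairs $(z,a(z))$ are disjoint and cover all strings $z$. Since $a(z)^{(l)}=a(z^l)^{(l)}$, the remaining triples are matched by hyperedges of size $2$.

Conversely, suppose that some weights give all vertices a load in $[1-\zeta,1+\zeta]$. Let $y_z(a)$ be the weight of the hyperedge for $(z,a)$, or $0$ if the pair is not allowed. The load of $z$ shows that normalizing $y_z$ to a distribution $\mathcal A_z$ changes it by at most $\zeta$ in $\ell_1$-norm. Comparing the loads of $(z,l,a')$ and $(z^l,l,a')$ gives
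\[
\Bigl|\sum_{a:\,a^{(l)}=a'}\bigl(y_z(a)-y_{z^l}(a)\bigr)\Bigr|\le2\zeta .
\]
So the distributions of $a^{(l)}$ under $\mathcal A_z$ and $\mathcal A_{z^l}$ have distance at most $2^{L'+2}\zeta$. Along at most $L$ bit flips, these errors sum to at most $2^{-r(n)-1}\le1/4$.

Flipping question bits shows that the strategy $q\mapsto\mathcal A_{(0,q)}$ is $2^{-r(n)}$-no-signaling. Flipping coin bits shows that $\mathcal A_{(0,q)}$ is within $1/4$ of $\mathcal A_{(\varrho,q)}$. When $q$ is asked on coins $\varrho$, the latter distribution is supported on accepted answers. The strategy is thus accepted with probability at least $3/4$, so the input is in the language.
\end{proof}

\end{document}
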